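# A short proof of Brass's conjecture on diameter graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez-Campos recently proved Brass's conjecture: the diameter graph of a finite set in $\mathbb R^3$ becomes 3-colourable after deleting at most one point. His proof rests on the structure theory of Reuleaux polyhedra. We give a short direct proof that uses only Jung's inequality and the fact that a simple closed curve winds at most once around a point. It also shows which point to delete: any point on the smallest enclosing sphere will do. In an independent section we give a short explicit construction for his negative answer to a question of Dol'nikov.

## 1. Introduction

The *diameter graph* $G(S)$ of a finite set $S\subset\mathbb R^3$ has vertex set $S$, and two points are adjacent when their distance is $\operatorname{diam}S$. Brass [2, p. 231] conjectured that deleting a bounded number of vertices always makes $G(S)$ 3-colourable. Alon [1] had shown that this fails for two colours. Lopez-Campos [10] proved the conjecture with a single vertex, which is optimal because of the regular tetrahedron. We prove his theorem in the following form.

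**Theorem 1.** *Let $S\subset\mathbb R^3$ be a finite set with at least two points. Let $v$ be any point of $S$ on the boundary of the smallest ball containing $S$. Then $G(S)-v$ is 3-colourable.*

### Previous proofs

The proof in [10] uses three substantial results:

- Borsuk's conjecture in $\mathbb R^3$;
- the characterisation of 4-critical diameter graphs by Reuleaux polyhedra [11];
- a theorem on covering a Reuleaux polyhedron by four sets of diameter less than 1, one of them arbitrarily small [11].

The work [11] depends in turn on the theory of ball polytopes [8] and on self-dual maps. The argument in [10] also shows that a 4-chromatic diameter graph in $\mathbb R^3$ has a unique 4-critical vertex set. We neither use nor reprove that fact.

A second proof can be assembled from the literature. Every diameter graph in $\mathbb R^3$ is a subgraph of a non-bipartite quadrangulation of the projective plane (see [3, Theorem 1.8]). Esperet and Stehlík [7, Theorem 1.4] proved that such a quadrangulation has a vertex set that meets every odd cycle and induces a single edge. Deleting one end of that edge leaves a 3-colourable graph. This route requires embedding the graph, completing it to a quadrangulation, and then constructing the transversal.

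### What is new

Our proof needs no ball polyhedra, critical graphs or quadrangulations, and it does not use Euler's formula. Borsuk's conjecture for finite sets in $\mathbb R^3$ comes out as a corollary. The geometric choice of $v$ in Theorem 1 also appears to be new.

We order the points by their longitude about the line through $v$ and the centre of the ball. We then show that on every cycle of $G(S)-v$, at least a third of the steps go up in this order. A 3-colouring follows at once.

Each of the three steps has a known source, and each is proved in full below. Step 1 is a finite form of the observation behind Lassak's bound $2^{d-1}+1$ in Borsuk's problem [9]. Step 2 applies to a single cycle the idea of Swanepoel's spherical drawing [13], and fact (b) there is a strict form of his Lemma 3. Step 3 is Minty's colouring argument [12]. Orientation arguments of this kind are familiar for graphs on surfaces; see [4]. Our contribution is the observation that longitude about Lassak's axis gives an orientation satisfying Minty's condition.

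We use two textbook facts.

**(J)** *The smallest ball containing a finite set of diameter 1 has radius $r$ with $r^2<1/2$.*

This is a weak form of Jung's inequality. Indeed, the centre, taken as the origin, is a convex combination $\sum\lambda_iv_i$ of points of the set on the boundary sphere, with $\lambda_1>0$. Hence $2r^2=\sum\lambda_i|v_i-v_1|^2\le1-\lambda_1$.

**(W)** *Along a simple closed curve on the sphere that avoids both poles, the total change of longitude is $0$ or $\pm2\pi$.*

After stereographic projection, this says that a Jordan curve has winding number $0$ or $\pm1$ about any point off the curve [5, Appendix to Chapter IX]. We need it only for spherical polygons.

## 2. Proof of Theorem 1

Assume that $\operatorname{diam}S=1$, that the smallest ball is centred at the origin, and that $v=(0,0,r)$. Write $p'\in\mathbb R^2$ for the first two coordinates of $p\in\mathbb R^3$. Let $H$ be $G(S)-v$ with its isolated vertices discarded. It suffices to 3-colour $H$.

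### Step 1. Adjacent points differ in longitude by more than a right angle

We claim that
$$p'\cdot q'<0\qquad\text{for every edge }pq\text{ of }H. \tag{1}$$
Write $p=(p',s)$ and $q=(q',t)$. We must show that $p\cdot q<st$.

If $s,t\ge0$, this holds because $2\,p\cdot q=|p|^2+|q|^2-1<0$ by (J). Otherwise we may assume $t<0$. From $|q-v|\le|q-p|$ and $|p|\le|v|$ we get $p\cdot q\le v\cdot q=rt$. Since $p\ne v$, we have $s<r$, so $rt<st$. This proves (1).

In particular, $p'\neq0$ for each vertex $p$ of $H$. Let $\theta(p)\in[0,2\pi)$ be the polar angle of $p'$. Call a step from $p$ to a neighbour $q$ an *ascent* if $\theta(q)>\theta(p)$, and a *descent* if $\theta(q)<\theta(p)$. Put
$$\delta(p,q)=\begin{cases}\theta(q)-\theta(p)-\pi&\text{for an ascent,}\\ \theta(q)-\theta(p)+\pi&\text{for a descent.}\end{cases}$$
By (1) we have $\pi/2<|\theta(q)-\theta(p)|<3\pi/2$, so $|\delta(p,q)|<\pi/2$.

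Now take any cycle $p_0p_1\dots p_{n-1}$ of $H$, with $n\ge3$ and indices modulo $n$. Let $k$ be its number of ascents minus its number of descents. The values of $\delta$ around the cycle sum to $-\pi k$. Hence
$$|k|<n/2,\qquad k\equiv n\pmod 2. \tag{2}$$

### Step 2. Every cycle has $|k|\le2$

We swing a unit segment around the cycle, pivoting at each vertex in turn, and follow its direction. Let $\Gamma_i$ be the shorter great-circle arc from $p_{i-1}$ to $p_{i+1}$ on the unit sphere centred at $p_i$. We need two elementary facts.

**(a)** *If $a,b,c,d$ lie in a set of diameter 1 and $a-b=c-d$ is a unit vector, then $a=c$ and $b=d$.*

Indeed, the parallelogram law gives $2\ge|a-d|^2+|c-b|^2=2+2|a-c|^2$.

**(b)** *If $y$ is within distance 1 of both ends of $\Gamma_i$, and $x$ is an interior point of $\Gamma_i$, then $|x-y|\le1$, with equality only if $y=p_i$.*

To see this, translate $p_i$ to the origin. Then $x=\alpha p_{i-1}+\beta p_{i+1}$ with $\alpha,\beta>0$, and $\alpha+\beta>1$ by the strict triangle inequality. The hypothesis says that $2\,y\cdot p_{i\pm1}\ge|y|^2$. Therefore
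$$|x-y|^2=1+|y|^2-2\,x\cdot y\le1-(\alpha+\beta-1)|y|^2.$$

Let $X=\bigcup_i\Gamma_i$, which contains every $p_j$. By (b) with $y=p_j$, each point of $X$ is within distance 1 of every $p_j$. So (b) applies to every $y\in X$, and $X$ has diameter 1.

Consider the following great-circle arcs on the unit sphere centred at the origin:
$$A_i=\{(-1)^i(p_i-x):x\in\Gamma_i\}.$$
The arc $A_i$ ends at $u_i=(-1)^i(p_i-p_{i+1})$, which is where $A_{i+1}$ begins. Put $N=n$ if $n$ is even and $N=2n$ if $n$ is odd. Then $A_N=A_0$, so $A_0,\dots,A_{N-1}$ form a closed curve $\gamma$.

*The curve $\gamma$ is simple.* Suppose that $(-1)^i(p_i-x)=(-1)^j(p_j-y)$ with $x\in\Gamma_i$ and $y\in\Gamma_j$.

- If $i-j$ is even, (a) gives $p_i=p_j$, so $i\equiv j\pmod N$.
- If $i-j$ is odd, (a) gives $x=p_j$. Then $x$ is at distance 1 from the two distinct points $p_{j\pm1}$, so by (b) it is an end of $\Gamma_i$. Thus $j\equiv i\pm1\pmod N$, and the common point is the junction of these two consecutive arcs.

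*The longitude along $\gamma$ changes by $-\pi kN/n$.* Put
$$\varphi_0=\theta(p_0),\qquad \varphi_{i+1}=\varphi_i+\delta(p_i,p_{i+1}).$$
Then $\varphi_i$ is a polar angle of $(-1)^ip_i'$. By (1), $p_i'\cdot(p_i'-p_{i\pm1}')>0$. So the inequality $(-1)^ip_i'\cdot u'>0$ holds when $u$ is an end of $A_i$, and hence for all $u\in A_i$.

It follows that $A_i$ avoids the poles and has a continuous longitude with values in $(\varphi_i-\pi/2,\ \varphi_i+\pi/2)$. The longitudes that $A_i$ and $A_{i+1}$ assign to $u_i$ are congruent modulo $2\pi$ and differ by less than $3\pi/2$, so they are equal. As $A_N=A_0$, the total change of longitude along $\gamma$ is $\varphi_N-\varphi_0=-\pi kN/n$.

By (W), this has absolute value at most $2\pi$. Since $N\ge n$, we get $|k|\le2$.

### Step 3. The colouring

Every cycle of $H$ satisfies $3|k|\le n$. For $n\ge6$ this follows from Step 2. For $n=3,4,5$, condition (2) forces $|k|=1,0,1$ respectively.

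Give each ascent weight $2$ and each descent weight $-1$. A cycle then has weight $(n+3k)/2\ge0$, and going back and forth along an edge has weight $1$. So every closed walk has non-negative weight.

We may therefore define the integer $h(p)$ as the least weight of a walk in $H$ ending at $p$. The minimum is attained on a path, possibly of length zero. If the step from $p$ to $q$ is an ascent, then
$$h(q)\le h(p)+2\qquad\text{and}\qquad h(p)\le h(q)-1.$$
Thus $h(q)-h(p)\in\{1,2\}$, and $h\bmod3$ is a proper 3-colouring of $H$. $\qquad\blacksquare$

## 3. A supplement: Dol'nikov's question

This section is independent of Section 2. The other theorem of [10] answers a question of Dol'nikov [6].

**Theorem 2** (Lopez-Campos)**.** *For every $m\in\mathbb N$ there is a finite set $S\subset\mathbb R^3$ such that every $U\subset S$ with $\operatorname{diam}U<\operatorname{diam}S$ satisfies $|U|<(|S|-m)/2$.*

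The proof in [10] computes the independence number of a Möbius grid exactly. It then realises the grid by Damásdi's theorem [3], which uses rigidity theory. We use the same grid, but place it explicitly on an ellipsoid, and we replace the exact computation by a double count. The odd cycles in that count resemble those used for projective grids in [7].

*Proof.* Fix an odd integer $L\ge3$ with $L>2m$. Put
$$a=\frac{\pi}{2L},\qquad \tau=\tan a<1,\qquad \omega=-e^{i\pi/L}.$$
Then $\omega$ is a primitive $L$th root of unity. The $L$th roots of unity farthest from 1 are $\omega^{\pm1}$, at angle $\pi-2a$.

**The points.** For $-\pi/2<s\le t\le\pi/2$, let
$$F(s,t)=\tan\frac{t-s}2-\tau\cos\frac{s+t}2.$$
We have $\partial F/\partial t\ge(1-\tau)/2>0$ and $F(s,s)\le 0$, with strict inequality for $s<\pi/2$. For such $s$ we also have $F(s,\pi/2)=\tan b-\tau\sin b>0$, where $b=\pi/4-s/2$.

So there are numbers $0=t_0<t_1<\dots<t_L<\pi/2$ with $F(t_j,t_{j+1})=0$. Setting $t_{-j}=-t_j$ extends this equation to negative $j$. Put $\rho_j=\cos t_j/\cos a$ and $z_j=\sin t_j$. Let $S\subset\mathbb C\times\mathbb R$ consist of the distinct points
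$$P(x,j)=\big((-1)^j\rho_j\omega^x,\ z_j\big),\qquad x\in\mathbb Z_L,\quad -L\le j\le L.$$

**The distances.** Let $D$ be the distance between $P(x,j)$ and $P(y,-k)$.

If $j-k$ is even, then, using $\rho_j^2\cos^2a+z_j^2=1$,
$$\begin{aligned}D^2&\le\rho_j^2+\rho_k^2+2\rho_j\rho_k\cos2a+(z_j+z_k)^2\\&=4-(\rho_j-\rho_k)^2\cos2a-(z_j-z_k)^2\le4.\end{aligned}$$
Here $D=2$ exactly when $y=x\pm1$ and $k=j$.

If $j-k$ is odd, then
$$D^2\le(\rho_j+\rho_k)^2+(z_j+z_k)^2=4\,\frac{1+\tau^2\cos^2\frac{t_j+t_k}2}{1+\tan^2\frac{t_k-t_j}2}\le4.$$
The last inequality holds because $F(t_j,t_k)\ge F(t_j,t_{j+1})=0$ for $j<k$, and symmetrically for $k<j$. Here $D=2$ exactly when $y=x$ and $k=j\pm1$.

So $\operatorname{diam}S=2$. The edges of $G(S)$ are the *horizontal* edges $P(x,j)P(x\pm1,-j)$ and the *vertical* edges $P(x,j)P(x,-j\pm1)$.

**The count.** For each $j=1,\dots,L$, go from $P(j,j)$ to $P(j,-j)$ along $L$ horizontal edges, increasing the first index at each step. Then return through $P(j,0)$ along $2j$ vertical edges. This gives $L$ odd cycles. They are edge-disjoint, because in the $j$th cycle the horizontal edges have second indices $\pm j$ and the vertical edges have first index $j\bmod L$.

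Give weight $3/2$ to the horizontal edges with $|j|=L$, and weight 1 to all other edges. Every vertex has weighted degree 4, so the total weight is $2|S|$.

A set $U\subset S$ of smaller diameter is independent, so the edges meeting it have total weight $4|U|$. Each of the $L$ odd cycles contains an edge that misses $U$. Hence $4|U|+L\le2|S|$, and
$$|U|\le\frac{|S|-L/2}{2}<\frac{|S|-m}2.\qquad\blacksquare$$
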